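\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NHol}{NHol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
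\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Prescribed multiple holomorphs]{Finite groups with a prescribed\\ multiple holomorph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(G)$ denote the quotient of the multiple holomorph of a group $G$ by its holomorph. Caranti and Tsang proved that every finite group embeds into $T(G)$ for some finite $p$-group $G$ of class two. We determine which groups are isomorphic to $T(G)$ for some finite $G$. They are the trivial group and the finite groups $H$ with an involution $z$ such that $[H,z]$ is abelian. We also solve the same problem within the classes of $2$-groups, groups of odd order, centerless groups, and special groups of odd exponent $p$. In particular, for any finite group $H$ and any odd prime $p$, there is a $p$-group $G$ of class two with $T(G)\simeq H\times C_{p-1}$.
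\end{abstract}

\maketitle

\section{Introduction}

For a group $G$, let $S(G)$ be the symmetric group on its underlying set, and let $\rho(G)\leq S(G)$ consist of the right translations $\rho(y):x\mapsto xy$. The normalizer $\Hol(G)=\Aut(G)\rho(G)$ of $\rho(G)$ in $S(G)$ is the \emph{holomorph} of $G$, and the normalizer $\NHol(G)$ of $\Hol(G)$ is the \emph{multiple holomorph}. This paper is about the quotient
\[ T(G)=\NHol(G)/\Hol(G).\]
All our groups are finite. Conjugation then gives a regular action of $T(G)$ on the set $\Hc(G)$ of regular subgroups of $S(G)$ that are isomorphic to $G$ and normal in $\Hol(G)$, and each member of $\Hc(G)$ has normalizer exactly $\Hol(G)$; see \cite[Section 1]{large}.

The study of $T(G)$ goes back to G.~A.~Miller \cite{Miller} and W.~H.~Mills \cite{Mills}. For abelian $G$, it is elementary abelian of order $1$, $2$ or $4$ (see also \cite[Theorem 5.3]{abelian}). It is an elementary abelian $2$-group for several other families, including dihedral groups \cite{Kohl}, centerless perfect groups \cite{perfect}, and semisimple groups \cite{BF}. Elements of odd order were found by A.~Caranti \cite{class2} for $p$-groups of class two, and by C.~Tsang \cite{coprime} for certain semidirect products with a cyclic complement.

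Caranti and Tsang \cite{large} then constructed, for $p$ odd and $n\geq 4$, a group $G$ of class two and order $p^{n+\binom n2}$ whose $T(G)$ they computed and showed to contain $\GL_n(\F_p)\times\GL_{\binom n2-n}(\F_p)$. Hence every finite group is a \emph{subgroup} of some $T(G)$. The sequels \cite{small,small2} go in the other direction, and give $p$-groups of class two for which $T(G)$ has the least possible order $p-1$.

These results leave open which groups are \emph{isomorphic} to some $T(G)$. If $\Hol(G)$ is replaced by an arbitrary permutation group, then every finite group occurs as a normalizer quotient \cite{ET}. For holomorphs there is exactly one obstruction.

\begin{theorem}\label{thm:main}
Let $H$ be a non-trivial finite group.

There is a finite group $G$ with $T(G)\simeq H$ if and only if $H$ contains an involution $z$ such that $[H,z]$ is abelian.
\end{theorem}

We shall deduce this together with the following more precise statements. The last one concerns groups of the kind studied in \cite{large}, namely special $p$-groups with $p$ odd.

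\begin{theorem}\label{thm:classes}
Let $H$ be a finite group.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $H\simeq T(G)$ for some non-abelian $2$-group $G$ if and only if $H$ has a non-trivial normal $2$-subgroup. One may take $G$ to be special.
\item $H\simeq T(G)$ for some non-abelian group $G$ of odd order if and only if $H=D\rtimes Q$, where $D$ is abelian of odd order and is inverted by a central involution of $Q$. One may take $G$ to be metabelian.
\item $H\simeq T(G)$ for some non-trivial centerless group $G$ if and only if $H$ has a central involution.
\item Let $p$ be an odd prime. Then $H\simeq T(G)$ for some special group $G$ of exponent $p$ if and only if $H\simeq D\rtimes Q$, where $Q$ contains $\F_p^\times$ as a central subgroup, and $D$ is an $\F_pQ$-module on which $\F_p^\times$ acts by scalar multiplication.
\end{enumerate}
In \emph{(b)} and \emph{(d)}, the group $D$ may be trivial.
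\end{theorem}

For $p$ odd, a $p$-group $G$ of class two always has $C_{p-1}\leq T(G)$ by \cite[Proposition 3.1]{class2}. Up to this cyclic factor, the embedding of \cite{large} can now be made an isomorphism.

\begin{corollary}
Let $H$ be a finite group and let $p$ be a prime.

There is a finite $p$-group $G$ of class two such that $T(G)\simeq H\times C_{p-1}$ if $p$ is odd, and $T(G)\simeq H\times C_2$ if $p=2$.
\end{corollary}

\begin{remark}
By Theorem \ref{thm:main}, all $2$-groups, all dihedral groups, $A_4$, $S_4$, and the non-split extension $2^3\cdot\GL_3(\F_2)$ occur as $T(G)$. Non-abelian simple groups do not, and neither does $S_n$ for $n\geq5$. Theorem \ref{thm:classes}(c) shows that the conjecture, stated in an arXiv version of \cite{centerless}, that $T(G)$ has exponent at most $2$ for centerless $G$ does not hold. Our groups $G$ are far larger than those of \cite{large}, and we make no attempt to minimize their order.
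\end{remark}

\begin{notation}
Maps act on the right and are composed from left to right, except those written in functional notation. We write:
\begin{itemize}
\item $x^y=y^{-1}xy$, and $\inn(y)$ for the automorphism $x\mapsto x^y$;
\item $[x,y]=x^{-1}x^y$, where $y$ is an element or an automorphism;
\item $\Aut_c(G)$ for the group of automorphisms trivial on $G/Z(G)$;
\item $O_2(H)$ for the largest normal $2$-subgroup of $H$.
\end{itemize}
A $p$-group is \emph{special} if it is non-abelian and its center, derived subgroup and Frattini subgroup coincide.
\end{notation}

Section \ref{sec:prelim} recalls how normal regular subgroups are described by anti-homomorphisms and bilinear forms. In Section \ref{sec:inversion}, we find the obstruction by studying the conjugates of the inversion map. Sections \ref{sec:metabelian} and \ref{sec:special} contain two independent constructions, one of metabelian groups and one of special $p$-groups. The theorems are assembled in Section \ref{sec:proofs}.

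\section{Multiple holomorph via anti-homomorphisms}\label{sec:prelim}

We shall use the following result of Caranti and Dalla Volta \cite[Theorem 5.2 and Lemma 4.2]{perfect}; see also \cite[Section 2]{large}.

\begin{theorem}\label{thm:gamma}
Let $G$ be a finite group.

The normal regular subgroups $N$ of $\Hol(G)$ correspond bijectively, via $N=\{\gamma(x)\rho(x):x\in G\}$, to the maps $\gamma:G\to\Aut(G)$ with
\[\gamma(xy)=\gamma(y)\gamma(x),\quad \gamma(x^\beta)=\gamma(x)^\beta\quad\mbox{for all }x,y\in G,\ \beta\in\Aut(G).\]
The operation $x\circ y=x^{\gamma(y)}y$ makes $G$ into a group whose right translations form $N$. A permutation $\theta\in\NHol(G)$ fixing $1$ conjugates $\rho(G)$ to $N$ if and only if it is an isomorphism $G\to(G,\circ)$.
\end{theorem}

For any such $\gamma$, we have
\begin{equation}\label{eq:inner}
\inn([x,\gamma(y)])=(\gamma(y)^{-1})^{\inn(x)}\gamma(y)=\gamma([y^{-1},x]).
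\end{equation}
In particular $\gamma(G')\leq\Inn(G)$, as is known from \cite[Lemma 1.7]{class2}. Note also that a permutation conjugating $\rho(G)$ to a member of $\Hc(G)$ lies in $\NHol(G)$. Hence:
\begin{equation}\label{eq:regular}
\parbox{0.82\textwidth}{if a group $H$ acts on the set $G$, and thereby permutes $\Hc(G)$ regularly by conjugation, then $T(G)\simeq H$.}
\end{equation}

Next let $p$ be any prime, and let $U,W$ be non-zero finite vector spaces over $\F_p$. The group $\GL(U)\times\GL(W)$ acts on the space $\Bil(U,W)$ of bilinear forms $U\times U\to W$ by $\mu^g(ug,u'g)=\mu(u,u')g$. For $\mu\in\Bil(U,W)$, let $G_\mu$ be the set $U\times W$ with the multiplication
\[(u,w)(u',w')=(u+u',\,w+w'+\mu(u,u')).\]
Commutators in $G_\mu$ are given by $\mu^-(u,u')=\mu(u,u')-\mu(u',u)$, and $G_\mu$ has exponent $p$ when $p$ is odd. Call an alternating form \emph{full} if it is non-degenerate and its values span $W$. When $\mu^-$ is full, $G_\mu$ is special with center $W$.

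Call a form \emph{null} if it is symmetric and, in case $p=2$, also alternating. These are exactly the bilinear forms that can be written as $\phi(u+u')-\phi(u)-\phi(u')$ for a function $\phi:U\to W$. So if $\mu^-$ and $\nu^-$ are full and $g\in\GL(U)\times\GL(W)$, then
\begin{equation}\label{eq:iso}
g\mbox{ is induced by an isomorphism }G_\mu\to G_\nu\iff\mu^g-\nu\mbox{ is null}.
\end{equation}
The next result is in \cite[Section 2]{small} for $p$ odd, and rests on the method of \cite{class2}. We give the proof since we also need $p=2$.

\begin{prop}\label{prop:forms}
Let $\mu^-$ be full, and put $A=\{g:\mu^g-\mu\mbox{ is null}\}$. Assume that every $A$-equivariant homomorphism $U\to A$ is trivial.

The normal regular subgroups of $\Hol(G_\mu)$ are the pairwise distinct groups $\rho(G_{\mu+\nu})$, where $\nu\in\Bil(U,W)$ is fixed by $A$.
\end{prop}

\begin{proof}
Put $G=G_\mu$. By \eqref{eq:iso}, we have $A\simeq\Aut(G)/\Aut_c(G)$. Let $\gamma$ be as in Theorem \ref{thm:gamma}. Since $\gamma(G')\leq\Inn(G)\leq\Aut_c(G)$, it induces an equivariant homomorphism $U\to A$, which is trivial. So $\gamma$ takes values in $\Aut_c(G)\simeq\Hom(U,W)$. The anti-homomorphisms into this abelian group correspond to the forms $\nu(x,y)=[x,\gamma(y)]$. Equivariance of $\gamma$ means that $A$ fixes $\nu$, and $(G,\circ)$ is then $G_{\mu+\nu}$.
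\end{proof}

\section{The inversion map in the multiple holomorph}\label{sec:inversion}

In this section $G$ is any finite group, $Z$ is its center, and $Z_p$ is the Sylow $p$-subgroup of $Z$. The inversion $\iota:x\mapsto x^{-1}$ lies in $\NHol(G)$, and its image in $T(G)$ is an involution unless $G$ is abelian.

\begin{theorem}\label{thm:inversion}
Let $z$ be the image of $\iota$ in $T(G)$.

The group $[T(G),z]$ is nilpotent, its Sylow subgroups of odd order are abelian, and every prime dividing its order divides $|Z|$.
\end{theorem}

Let $N\in\Hc(G)$ correspond to $\gamma$ and $\circ$. The centralizer of $N$ in $S(G)$ is also in $\Hc(G)$, and its operation is the opposite of $\circ$. Its anti-homomorphism $\gamma^*$ therefore satisfies
\begin{equation}\label{eq:opposite}
x^{\gamma^*(y)}y=y^{\gamma(x)}x\quad\mbox{for all }x,y\in G.
\end{equation}
A similar pair of maps is used for centerless groups in \cite{centerless}. Taking $y=x$, we see that we may define
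\[c(x)=[x,\gamma(x)]=[x,\gamma^*(x)].\]
The roles of $\gamma$ and $\gamma^*$ can be interchanged in what follows.

\begin{lemma}\label{lem:basic}
Let $x,y\in G$ and $w\in Z$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $c(x)\in Z$, and $c(x^\beta)=c(x)^\beta$ for all $\beta\in\Aut(G)$. In particular, any automorphism fixing $x$ fixes $c(x)$.
\item We have $[w,\gamma(y)]=[y,\gamma^*(w)]$.
\item The elements $c(x)$ and $[w,\gamma(y)]$ are fixed by $\gamma(G)$.
\item The automorphism $\sigma(y)=\gamma^*(y)\inn(y)\gamma(y)$ lies in $\Aut_c(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $y=x$ in \eqref{eq:inner} gives $c(x)\in Z$, and the rest of (a) is the equivariance of $\gamma$. Part (b) is the equality $y^{\gamma^*(w)}w=w^{\gamma(y)}y$ from \eqref{eq:opposite}.

By (b), any element of $Z\cap\ker(\gamma^*)$ is fixed by $\gamma(G)$. Both elements in (c) are central and have the form $[g,\alpha]$ with $\alpha$ commuting with $\gamma^*(g)$, namely $[x,\gamma^*(x)]$ and $[y,\gamma^*(w)]$. Since $\gamma^*([g,\alpha])=\gamma^*(g)^\alpha\gamma^*(g)^{-1}=1$, we get (c).

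For (d), note that $x^{\gamma^*(y)\inn(y)}=[y,\gamma(x)]x$ by \eqref{eq:opposite}. Applying \eqref{eq:inner} twice, we find
\[\inn([y,\gamma(x)])=\gamma([x^{-1},y])=\inn([x^{-1},\gamma(y^{-1})])^{-1}.\]
Thus $[y,\gamma(x)]x\equiv x^{\gamma(y)^{-1}}$ modulo $Z$, and so $x^{\sigma(y)}\equiv x$.
\end{proof}

If $x$ is a $p$-element, then so is $x^{\gamma(x)}=xc(x)$, and hence $c(x)\in Z_p$. We now exploit the central automorphisms of $G$.

\begin{lemma}\label{lem:power}
Let $p$ be odd and let $x\in G$.

There is an integer $m\geq1$ such that $f(c(x))=f(x)^m$ for every homomorphism $f:G\to Z_p$.
\end{lemma}

\begin{proof}
Suppose first that $f(x)=1$. View $f$ as an endomorphism of $G$, and choose $n\geq1$ such that $e=f^n$ is idempotent. The endomorphism $g\mapsto g\,e(g)^{-2}$ has trivial square, so it is an automorphism. The map $h(g)=f(g)f(e(g))^{-1}$ is a nilpotent endomorphism with central image, so $g\mapsto g\,h(g)$ is an automorphism too. Both automorphisms fix $x$, and hence $c(x)$. The first gives $e(c(x))=1$ because $p$ is odd, and the second then gives $f(c(x))=1$.

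Let $p^k$ be the exponent of $Z_p$. Every homomorphism $G\to Z_p$ factors through $\overline G=G/G'G^{p^k}$, and the homomorphisms from $\overline G/\langle\overline x\rangle$ to $Z_p$ separate points. So the image of $c(x)$ in $\overline G$ is a power of $\overline x$.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $x$ be a $p$-element with $p$ odd. For $i=1,2$, let $\gamma_i,c_i$ be the maps attached to some $N_i\in\Hc(G)$.

Then $\gamma_j(x)$ fixes $c_i(x)$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $w_i=c_i(x)$ and $t_{ij}=[w_i,\gamma_j(x)]$, which lie in $Z_p$. Let $m_i$ be the integer of Lemma \ref{lem:power} for $c_i$. By Lemma \ref{lem:basic}(d), the $p$-part $f_j(g)$ of $[g,\sigma_j(x)]$ defines a homomorphism $f_j:G\to Z_p$.

The automorphism $\gamma_j^*(x)\gamma_j(x)^{-1}$ fixes $x$, so $\gamma_j^*(x)$ and $\gamma_j(x)$ agree on $x$ and on each $w_i$. With Lemma \ref{lem:basic}(c), this gives $f_j(x)=w_j^2$ and $f_j(w_i)=t_{ij}^2$. As $p$ is odd, Lemma \ref{lem:power} yields
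\[t_{ij}=w_j^{m_i}.\]
We have $t_{ii}=1$ by Lemma \ref{lem:basic}(c), so $w_i^{m_i}=1$. We may assume that the $p$-part of $m_1$ divides $m_2$, and then $t_{21}=w_1^{m_2}=1$.

Thus $\gamma_1(x)$ and $\gamma_1^*(x)$ fix $w_2$. By Lemma \ref{lem:basic}(b), we have $[x,\gamma_1(w_2)]=[w_2,\gamma_1^*(x)]=1$. So $\gamma_1(w_2)$ fixes $x$, and hence $w_2$. It follows that
\[(xw_2)^{\gamma_1(xw_2)}=(xw_2)^{\gamma_1(w_2)\gamma_1(x)}=xw_1w_2,\]
that is, $c_1(xw_2)=w_1$. But $xw_2=x^{\gamma_2(x)}$, so $c_1(xw_2)=w_1^{\gamma_2(x)}$. This shows that $t_{12}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
Let $\Nc$ be the stabilizer of $1$ in $\NHol(G)$, so that $T(G)\simeq\Nc/\Aut(G)$. It suffices to prove the assertions for $Y=[\Nc,\iota]$.

Let $\theta\in\Nc$, and let $\gamma,\circ,c$ belong to $\rho(G)^\theta$. Write $x_p$ for the $p$-part of $x\in G$. The commutator of $\rho(x)$ and $\gamma(x)$ is $\rho(c(x))$, which commutes with both of them. So they generate a nilpotent group, and the $p$-part of $\gamma(x)\rho(x)$ is $\gamma(x_p)\rho(x_p)$. Hence $x_p$ is also the $p$-part of $x$ in $(G,\circ)$, and $\theta$ commutes with the map $x\mapsto x_p$. Therefore $Y$ acts on the set of $p$-elements of $G$, inducing a group $Y_p$ say, and $Y$ embeds into $\prod_pY_p$.

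The permutation $\iota^\theta$ is the inversion of $(G,\circ)$, which sends $x^{-1}$ to $x^{\gamma(x)}$. So $Y$ is generated by the maps
\[\pi=\iota\iota^\theta:x\mapsto x^{\gamma(x)}=xc(x),\]
and these commute with $\Aut(G)$. In particular $Y_p=1$ when $Z_p=1$.

Let $p$ be odd and let $x$ be a $p$-element. For two generators $\pi_1,\pi_2$, Lemma \ref{lem:fix} gives
\[x^{\pi_1\pi_2}=(x^{\pi_2})^{\gamma_1(x)}=xc_1(x)c_2(x),\]
and we also have $x^{\pi^r}=xc(x)^r$. Thus $Y_p$ is an abelian $p$-group.

Finally let $p=2$. Each $\gamma(G)$ is normal in $\Aut(G)$, and it stabilizes the chain $Z_2\geq[Z_2,\gamma(G)]\geq1$ by Lemma \ref{lem:basic}(c). So all the groups $\gamma(G)$ together induce a $2$-group on $Z_2$. Let $x$ be a $2$-element and let $y=\pi_1\cdots\pi_k$. Then $x^{y^r}=x^{\alpha^r}$ for all $r$, where $\alpha=\gamma_k(x)\cdots\gamma_1(x)$. Now $\alpha$ maps $x$ into $xZ_2$ and has $2$-power order on $Z_2$, so $\alpha^{2^i}$ fixes $x$ for large $i$. Thus $Y_2$ is a $2$-group, and the theorem follows.
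\end{proof}

\section{A family of metabelian groups}\label{sec:metabelian}

The aim of this section is to prove:

\begin{prop}\label{prop:metabelian}
Let $H=D\rtimes Q$, where $D$ is abelian of odd order and is inverted by a central involution $z$ of $Q$.

There is a non-abelian metabelian group $G$ of odd order such that $Z(G)\simeq D$ and $T(G)\simeq H$.
\end{prop}

We shall take $G=V\rtimes K$ with $V$ and $K$ abelian of coprime orders. The subgroup $D$ will come from quadratic maps of $K$, as do the elements found in \cite{coprime} for cyclic $K$. The subgroup $Q$ will come from replacing some of the characters of $K$ on $V$ by their inverses, in the way that a Galois group permutes CM types.

\subsection{The construction}

Write $D$ additively. Fix an odd $m>1$ with $mD=0$, put $R=\mathbb Z/m^2\mathbb Z$, and choose an embedding $\phi:D\to mR^s$ with $s\geq1$. Consider the free $R$-module
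\[P=\{f:Q\to R^s\mid f(qz)=-f(q)\mbox{ for all }q\},\]
on which $Q$ acts by $(fq)(q')=f(qq')$. Sending $d$ to the function $q\mapsto\phi(dq)$, we identify $D$ with a $Q$-submodule of $mP$.

Put $B=\{\pm1\}^2$ and $\Gamma=B\times Q$. Let $\Gamma$ act on
\[K_0=Ra\oplus Rb\oplus P,\]
where $Q$ fixes $a$ and $b$, while $(\epsilon,\eta)\in B$ multiplies the three summands by $\epsilon$, $\eta$, $\epsilon\eta$. Put $z_0=((-1,-1),z)$. Choose an odd prime $r\nmid m$, and let $K_1$ be the module of functions $f:\Gamma\to\F_r$ with $f(gz_0)=-f(g)$, the action being defined as for $P$. Then $z_0$ acts as $-1$ on
\[K=K_0\oplus K_1.\]
We write $k_a,k_b\in R$ for the coefficients of $a,b$ in $k\in K$.

Choose a prime $\ell\equiv1\pmod{m^2r}$. By a \emph{character} we mean a homomorphism $K/D\to\F_\ell^\times$. Let $\Oc$ be the set of characters whose stabilizer in $\Gamma$ is trivial. With $\zeta_m,\zeta_r\in\F_\ell^\times$ of orders $m,r$, and $f_1$ denoting the first coordinate of $f\in P$, the characters
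\[\psi_0(\alpha a+\beta b+f)=\zeta_m^{\alpha+\beta+f_1(1)}\mbox{ of }K_0/D,\qquad\psi_1(f)=\zeta_r^{f(1)}\mbox{ of }K_1\]
lie in $\Oc$. So do $\chi_0\psi_1$ and $\psi_0\chi_1$, for all characters $\chi_0$ of $K_0/D$ and $\chi_1$ of $K_1$. In particular, the common kernel of $\Oc$ in $K$ is $D$.

\begin{lemma}\label{lem:orbits}
An automorphism $g$ of $K/D$ that preserves every $\Gamma$-orbit in $\Oc$ is induced by an element of $\Gamma$.
\end{lemma}

\begin{proof}
The summands $K_0/D$ and $K_1$ have coprime orders, so $g$ preserves them. After multiplying $g$ by an element of $\Gamma$, we may assume that it fixes $\psi_0\psi_1$, and hence $\psi_0$ and $\psi_1$. For any $\chi_0$, we have $\chi_0^g\psi_1=(\chi_0\psi_1)^t$ with $t\in\Gamma$. Then $t$ fixes $\psi_1$, so $t=1$ and $\chi_0^g=\chi_0$. In the same way $g$ fixes every $\chi_1$.
\end{proof}

Since $\chi^{z_0}=\chi^{-1}$ and $z_0\notin B$, there are $B$-invariant sets $S\subseteq\Oc$ such that $\Oc$ is the disjoint union of $S$ and $S^{-1}$. We may choose $S$ so that its stabilizer in $\Gamma$ is exactly $B$. Indeed, identify the distinct orbits of $\psi_1$ and $\psi_0\psi_1$ with $\Gamma$, and let $S$ meet them in two sets whose symmetric difference is $B\cup z_0B$. An element stabilizing $S$ then lies in $B\cup z_0B$, and hence in $B$.

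Choose integers $n(\chi)\geq1$ for $\chi\in\Oc$, such that $n(\chi)=n(\chi')$ exactly when $\chi$ and $\chi'$ lie in the same $\Gamma$-orbit. Put
\[V=\bigoplus_{\chi\in S}V_\chi,\quad\mbox{where }V_\chi=V_{\chi^{-1}}=\F_\ell^{n(\chi)}.\]
Let $t\in\Gamma$ act on $V$ by the identity maps $V_\chi\to V_{\chi^t}$. As $|K|$ is odd, we may define a group $G$ on the set $V\times K$ by
\[(v,k)(v',k')=\Big(\sum_{\chi\in S}\big(\chi(k'/2)v_\chi+\chi(-k/2)v'_\chi\big),\ k+k'\Big).\]
This is the semidirect product $V\rtimes K$ in which $K$ acts on $V_\chi$ via $\chi\in S$, the pair $(v,k)$ being the product of $k/2$, $v$ and $k/2$. We have $G'=V$ and $Z(G)=D$.

The complements of $V$ are conjugate, so $\Aut(G)=\inn(V)C$, where $C$ is the stabilizer of $K$. The elements of $C$ are the maps $(v,k)\mapsto(vh,kg)$, where $g\in\Aut(K)$ preserves $S$ and $n$, and $h\in\GL(V)$ maps each $V_\chi$ onto $V_{\chi^g}$. By Lemma \ref{lem:orbits} and the choice of $S$, such a $g$ acts on $K/D$ as an element of $B$. Every $f\in\Hom(K,D)$ kills $D\leq mK$, so $1+f\in\Aut(K)$. Hence $C$ is generated by
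\[L=\prod_{\chi\in S}\GL(V_\chi),\quad B,\quad\mbox{and}\quad1+\Hom(K,D).\]

\subsection{Proof of Proposition \ref{prop:metabelian}}

It suffices to prove the next two lemmas.

\begin{lemma}
The group $H$ embeds into $T(G)$.
\end{lemma}

\begin{proof}
By the above, $\Hol(G)$ is generated by $L$, $B$, and the maps
\begin{align}
(v,k)&\mapsto(v,\,k+kf+k')&&(f\in\Hom(K,D),\ k'\in K),\label{eq:gen1}\\
(v,k)&\mapsto(v+\chi(k/2)v',\,k)&&(\chi\in\Oc,\ v'\in V_\chi).\label{eq:gen2}
\end{align}
Here the maps \eqref{eq:gen2} are left or right translations by elements of $V$, according as $\chi\in S$ or not. Let $H$ act on the set $G$ by
\[q:(v,k)\mapsto(vq,kq),\qquad d:(v,k)\mapsto(v,\,k+k_ak_bd)\]
for $q\in Q$ and $d\in D$. This is an action because $Q$ preserves $k_a$ and $k_b$, which vanish on $D$. The group $Q$ normalizes each of the four families of generators. An element $d$ commutes with $L$, $B$ and \eqref{eq:gen2}, and it conjugates \eqref{eq:gen1} to
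\[(v,k)\mapsto(v,\,k+kf+k'+(k_ak'_b+k'_ak_b+k'_ak'_b)d),\]
which is again of type \eqref{eq:gen1}. So we obtain a homomorphism $H\to T(G)$.

If $dq$ lies in its kernel, then $dq\in C$. Its restriction to $K$ is additive, which forces $d=0$. Then $q$ preserves $S$, so $q=1$.
\end{proof}

\begin{lemma}
We have $|\Hc(G)|\leq|H|$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\circ$ correspond to a member of $\Hc(G)$. By \eqref{eq:inner}, the $\ell$-group $\gamma(V)$ lies in $\Inn(G)$. So $\gamma(v)=\inn(v\sigma)$ for an endomorphism $\sigma$ of $V$. It commutes with $L$, and hence is a scalar $\sigma_\chi$ on each $V_\chi$.

For $k\in K$, the automorphism $\gamma(k)$ commutes with $\inn(K)$. So it maps $k'\in K$ to $k'+\Delta(k',k)$ with $\Delta(k',k)\in D$, and it preserves each $V_\chi$. It also commutes with $L$, so it is a scalar $\omega_\chi(k)$ on $V_\chi$. Let $v\in V_\chi$ with $\chi\in S$. From \eqref{eq:inner} with $(x,y)=(v,k)$, and from $\gamma(v^k)=\gamma(k)\gamma(v)\gamma(k)^{-1}$, we obtain
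\[\omega_\chi(k)-1=\sigma_\chi(1-\chi(k)^{-1}),\qquad\sigma_\chi\chi(k)=\sigma_\chi\omega_\chi(k)^{-1}.\]
As $\chi\neq1$, the pair $(\sigma_\chi,\omega_\chi)$ is $(0,1)$ or $(-1,\chi^{-1})$. Let $S^-$ be the set of $\chi\in S$ for which the second case holds. Then $\gamma$ is determined by $\Delta$ and $S^-$.

The map $\Delta:K\times K\to D$ is bilinear and $B$-equivariant. It vanishes when an argument lies in $K_1$, since $r\nmid m$. Comparing the signs by which $B$ acts on $Ra$, $Rb$, $P$ and $D\leq P$, we see that $\Delta$ is determined by $\Delta(a,b)$ and $\Delta(b,a)$.

For $v\in V_\chi$ and $k\in K$, we have $v\circ k=k\circ\chi(k)v$ if $\chi\in S\setminus S^-$, and $v\circ k=k\circ\chi(k)^{-1}v$ if $\chi\in S^-$. Thus $(G,\circ)=V\rtimes(K,\circ)$, where $k\circ k'=k+k'+\Delta(k,k')$, and the characters occurring in $V$ form the set
\[S'=(S\setminus S^-)\cup(S^-)^{-1},\]
with multiplicities $n$. Since $(G,\circ)\simeq G$, the group $(K,\circ)$ is abelian. So $\Delta(a,b)=\Delta(b,a)$, which leaves at most $|D|$ choices for $\Delta$.

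An isomorphism $G\to(G,\circ)$ preserves $V$ and the centralizer $VD$ of $V$. It therefore induces an automorphism of $K/D$ that carries $S$ to $S'$ and preserves $n$. By Lemma \ref{lem:orbits}, the set $S'$ is a $\Gamma$-translate of $S$. This leaves at most $|\Gamma:B|=|Q|$ choices for $S^-=S\setminus S'$.
\end{proof}

\section{A family of special $p$-groups}\label{sec:special}

In this section $p$ is any prime and $\F=\F_p$. Automorphism groups of $p$-groups have been prescribed in \cite{HL,BK}. Here we must prescribe the invariant bilinear forms at the same time. We shall do so by building in enough unipotent automorphisms to cut out a given space of forms. Recovering a tensor from operators that preserve it is also the theme of \cite{BMW}.

Fix the following data:
\begin{itemize}
\item a finite group $\Gamma$ containing $\F^\times$ as a central subgroup;
\item a finite $\F\Gamma$-module $M$ on which $\F^\times$ acts by scalar multiplication;
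\item an endomorphism $\tau$ of the $\F\Gamma$-module $M$ with $\tau^2=1$;
\item a submodule $M_0\neq0$ with $M(1-\tau)\leq M_0\leq\ker(1+\tau)$.
\end{itemize}

\begin{prop}\label{prop:special}
There are $\F\Gamma$-modules $U,W$ and a $\Gamma$-equivariant embedding $M\leq\Bil(U,W)$, under which $\tau$ is transposition and $M_0$ is the set of alternating forms in $M$, such that the following hold for every $\mu\in M$ with $\mu^-\neq0$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The group $G_\mu$ is special.
\item The normal regular subgroups of $\Hol(G_\mu)$ are the $\rho(G_{\mu+\nu})$, where $\nu\in M$ is fixed by $\Gamma_\mu=\{t\in\Gamma:\mu t-\mu\mbox{ is null}\}$.
\item For $\mu'\in M$, we have $G_\mu\simeq G_{\mu'}$ if and only if $\mu t-\mu'$ is null for some $t\in\Gamma$.
\end{enumerate}
\end{prop}

\subsection{A generic space of forms}

Let $X$ be the free $\F[\Gamma/\F^\times]$-module of rank $s$, where $s$ is large, and put $n=\dim X$. Let $\widetilde Y$ be the quotient of the $\F\Gamma$-module $M\otimes X\otimes X$ by the span of the elements
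\[\mu\tau\otimes x\otimes x'-\mu\otimes x'\otimes x\quad(\mu\in M),\qquad\alpha\otimes x\otimes x\quad(\alpha\in M_0).\]
Write $\mu(x,x')$ for the image of $\mu\otimes x\otimes x'$ in $\widetilde Y$ or in a quotient of it. Notation such as $M(X,x)$ denotes the span of the corresponding values, so that $M(X,x)=M(x,X)$. For any basis $x_1,\dots,x_n$ of $X$, the conditions on $M_0$ give
\begin{equation}\label{eq:decomp}
\widetilde Y=\bigoplus_{i\leq j}M(x_i,x_j),\qquad M(x_i,x_j)\simeq\begin{cases}M&\mbox{if }i<j,\\M/M_0&\mbox{if }i=j.\end{cases}
\end{equation}
A \emph{line} is a one-dimensional subspace of $X$.

\begin{lemma}\label{lem:generic}
For $s$ large, $\widetilde Y$ has a quotient $\F\Gamma$-module $Y$ such that:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\widetilde Y\to Y$ is injective on $M(X,x)+M(X,x')$ for all $x,x'\in X$;
\item the map $\bigwedge^2X\to\Hom(M_0,Y)$ sending $x\wedge x'$ to $\alpha\mapsto\alpha(x,x')$ is surjective.
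\end{enumerate}
Moreover:
\begin{enumerate}[label=\emph{(\arabic*)},start=3]
\item if $g\in\GL(X)$ keeps each line in its $\Gamma$-orbit, then $g$ is a scalar multiple of an element of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\dim M$ and $r=2n(m+1)+2$, and let $J$ be a transversal of $\F^\times$ in $\Gamma$. Choose linear functionals $f_1,\dots,f_r$ on $\widetilde Y$ independently and uniformly at random. The kernel of
\[\widetilde Y\to\F^{r|J|};\quad y\mapsto(f_i(yt))_{i\leq r,\,t\in J}\]
is a submodule, because $\F^\times$ acts on $\widetilde Y$ by scalars. Let $Y$ be the quotient by it.

The subspaces in (1) contain at most $p^{2n+2mn}$ vectors in all. Each non-zero one lies in the kernel with probability at most $p^{-r}$. So (1) fails with probability at most $p^{-2}$.

If (2) fails, then the induced map $\bigwedge^2X\to\Hom(M_0,\F^{r|J|})$ is not surjective. Thus there are $\alpha_{i,t}\in M_0$, not all zero, with
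\begin{equation}\label{eq:fail}
\sum_{i=1}^rf_i\Big(\sum_{t\in J}\alpha_{i,t}(x,x')\,t\Big)=0\quad\mbox{for all }x,x'\in X.
\end{equation}
Fix such a family, and an index $i$ for which some $\alpha_{i,t}$ is non-zero. Let $x_1,\dots,x_s$ be free generators of $X$. The $x_jt$ with $t\in J$ form a basis of $X$, so by \eqref{eq:decomp} the vectors
\[\sum_{t\in J}\alpha_{i,t}(x_j,x_k)\,t=\sum_{t\in J}(\alpha_{i,t}t)(x_jt,x_kt)\qquad(j<k)\]
are linearly independent. Conditioning on the functionals other than $f_i$, we see that \eqref{eq:fail} has probability at most $p^{-\binom s2}$. There are at most $p^{mr|J|}$ families, and $r$ is linear in $s$. So for large $s$, both (1) and (2) hold with positive probability.

For (3), let $\F^\times\times(\Gamma/\F^\times)$ act on $X$, the first factor now by scalars, and let $k$ be the order of this group. For each non-identity element $t$ of it, $t-1$ has rank at least $s$. By hypothesis $X$ is the union of the $k$ subspaces $\ker(g-t)$, so one of them has index at most $k$. Replacing $g$ by $gt^{-1}$, we may assume that $|X(g-1)|\leq k$. If $g\neq1$, then $g$ moves at least half of the vectors $x$, and each of these satisfies $x(t-1)\in X(g-1)$ for some $t\neq1$. But the proportion of such $x$ is at most $k^2p^{-s}$, which is less than $1/2$ for large $s$.
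\end{proof}

Fix such $s\geq4$ and $Y$. For a line $\lambda$, put
\[X_\lambda=X/\lambda,\qquad Y_\lambda=Y/M(X,\lambda).\]
We use a bar for images in these quotients. Each $\mu\in M$ induces bilinear maps $X\times X_\lambda\to Y_\lambda$ and $X_\lambda\times X\to Y_\lambda$.

\begin{lemma}\label{lem:core}
Let $0\neq\beta\in M_0$ and let $\lambda$ be a line.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $x\notin\lambda$ and $\beta(x,\overline{x'})=0$ in $Y_\lambda$, then $\overline{x'}\in\langle\overline x\rangle$.
\item If $a:X\to X_\lambda$ is linear and $\beta(x,xa)=0$ in $Y_\lambda$ for all $x$, then $a$ is a scalar multiple of the projection.
\item If $\nu\in\Bil(X,Y)$ satisfies $\nu(x,x')\in M(X,x)\cap M(X,x')$ for all $x,x'$, then $\nu$ is induced by an element of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generic}(1), any computation within a sum of two subspaces $M(X,x)$ may be done in $\widetilde Y$, using \eqref{eq:decomp}. If $x$, $x'$ and $\lambda$ are independent, this shows that $\beta(x,x')\notin M(X,\lambda)$, whence (a).

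In (b), we have $xa\in\langle\overline x\rangle$ for all $x\notin\lambda$. So $a$ is a multiple of the projection on a complement $X'$ of $\lambda$. For $x_0\in\lambda$, applying $a$ to $x+x_0$ gives $x_0a\in\langle\overline x\rangle$ for all non-zero $x\in X'$. Hence $x_0a=0$.

In (c), for independent $x,x'$ the intersection equals $M(x,x')$. So $\nu(x,x')=\mu_{x,x'}(x,x')$ for a unique $\mu_{x,x'}\in M$. If $x,x',x''$ are independent, then expanding $\nu(x,x'+x'')$ gives $\mu_{x,x'}=\mu_{x,x'+x''}=\mu_{x,x''}$. As $n\geq3$, it follows that $\mu_{x,x'}$ does not depend on $x'$. By symmetry it does not depend on $x$, so it is constant. The independent pairs span $X\otimes X$, and (c) follows.
\end{proof}

\subsection{The spaces $U$ and $W$}

Let $E=\F^3$, and let $S^2E$ be the degree two part of its symmetric algebra. For each line $\lambda$, let $E_\lambda=\F^{n_\lambda}$, where $n_\lambda>3n$, and $n_\lambda=n_\kappa$ exactly when the lines $\lambda,\kappa$ lie in the same $\Gamma$-orbit. Put $U=U_0\oplus U_1$ and $W=W_0\oplus W_1$, where
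\begin{align*}
U_0&=X\otimes E,&U_1&=\bigoplus_\lambda X_\lambda\otimes E_\lambda,\\
W_0&=Y\otimes S^2E,&W_1&=\bigoplus_\lambda Y_\lambda\otimes E\otimes E_\lambda.
\end{align*}
The group $\Gamma$ acts on $U$ and $W$ through $X$ and $Y$, using the identity maps $E_\lambda\to E_{\lambda t}$. Extend $\mu\in M$ to an element of $\Bil(U,W)$ by $\mu(U_1,U_1)=0$ and
\begin{align*}
\mu(x\otimes e,\,x'\otimes e')&=\mu(x,x')\otimes ee',\\
\mu(x\otimes e,\,\overline{x'}\otimes f)&=\overline{\mu(x,x')}\otimes e\otimes f,\\
\mu(\overline{x'}\otimes f,\,x\otimes e)&=\overline{\mu(x',x)}\otimes e\otimes f,
\end{align*}
for $e,e'\in E$ and $f\in E_\lambda$. This is $\Gamma$-equivariant and turns $\tau$ into transposition. By Lemma \ref{lem:generic}(1) and \eqref{eq:decomp}, it is injective, and $\mu$ is alternating exactly when $\mu\in M_0$.

The group $L=\GL(E)\times\prod_\lambda\GL(E_\lambda)$ acts naturally on $U$ and $W$. So does $\Uc=\bigoplus_\lambda\Hom(E,E_\lambda)$, where $\phi\in\Hom(E,E_\lambda)$ fixes $U_1$ and $W_1$ pointwise, and maps
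\begin{align*}
x\otimes e&\mapsto x\otimes e+\overline x\otimes e\phi,\\
y\otimes ee'&\mapsto y\otimes ee'+\overline y\otimes(e\otimes e'\phi+e'\otimes e\phi).
\end{align*}
Together they generate a subgroup $A_0=\Uc\rtimes L$ of $\GL(U)\times\GL(W)$, which is normalized by $\Gamma$.

\begin{lemma}\label{lem:invariants}
The forms in $\Bil(U,W)$ fixed by $A_0$ are precisely those in $M$.
\end{lemma}

\begin{proof}
It is immediate from the formulas that $A_0$ fixes every $\mu\in M$. For the converse we need two facts about $S^2E$. Let $e,e',e''$ be a basis of $E$. Suppose that $\alpha e''^2+e''l+q$, with $l\in\langle e,e'\rangle$ and $q\in S^2\langle e,e'\rangle$, is fixed by the transvections $e''\mapsto e''+v$ for $v=e,e'$. Then $\alpha(2e''+v)+l=0$ for both values of $v$, so $\alpha=0$ and $l=0$. Hence $\GL(E)$ fixes no non-zero vector of $S^2E$. It also follows that an equivariant bilinear map $E\times E\to S^2E$ is given on all independent pairs by one formula $\alpha_1e^2+\alpha_2ee'+\alpha_3e'^2$. Additivity forces $\alpha_1=\alpha_3=0$, so the map is a multiple of the product.

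Now let $\nu$ be fixed by $A_0$. The group $\GL(E)$ fixes $U_1$ pointwise and fixes no non-zero vector of $W$, so $\nu(U_1,U_1)=0$. The groups $GL(E_\lambda)$ fix $U_0$ pointwise, so $\nu(U_0,U_0)\leq W_0$. The $L$-module $E\otimes E_\lambda$ is absolutely irreducible, and its isotypic component in $W$ is $Y_\lambda\otimes E\otimes E_\lambda$. Thus $\nu$ is given by formulas of the same shape as above, with bilinear maps
\[\nu_0:X\times X\to Y,\quad\nu_\lambda:X\times X_\lambda\to Y_\lambda,\quad\nu'_\lambda:X_\lambda\times X\to Y_\lambda\]
in place of $\mu$. Take $\phi\in\Hom(E,E_\lambda)$ with $e\phi=0\neq e'\phi$. Invariance under $\phi$, applied to $x\otimes e$ and $x'\otimes e'$ in both orders, gives
\[\nu_\lambda(x,\overline{x'})=\overline{\nu_0(x,x')},\qquad\nu'_\lambda(\overline{x'},x)=\overline{\nu_0(x',x)}.\]
So $\nu_0$ determines $\nu$, and both $\nu_0(X,\lambda)$ and $\nu_0(\lambda,X)$ lie in $M(X,\lambda)$ for every $\lambda$. Lemma \ref{lem:core}(c) now shows that $\nu\in M$.
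\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\beta,\beta'\in M_0$ be non-zero.

Then $\beta$ is full, and any $g\in\GL(U)\times\GL(W)$ with $\beta^g=\beta'$ lies in $A_0\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generic}(2), the values of $\beta$ on $X$ span $Y$. So $\beta(U,U)$ spans $W$, and $\beta(U,U_1)$ spans $W_1$.

For $u\in U$, let $k(u)$ be the dimension of the kernel of $\beta(u,\cdot)$ on $U_1$. It depends only on the $U_0$-component of $u$. Suppose that this component is $\sum_{i=1}^jx_i\otimes e_i$, with $j\geq1$ and with the $x_i$ and the $e_i$ independent. The kernel is then $\bigoplus_\lambda C_\lambda\otimes E_\lambda$, where $C_\lambda\leq X_\lambda$ is the common kernel of the maps $\beta(x_i,\cdot)$. By Lemma \ref{lem:core}(a), the dimension of $C_\lambda$ is $n-1$, $1$ or $0$, according as the image of $\langle x_1,\dots,x_j\rangle$ in $X_\lambda$ has dimension $0$, $1$ or at least $2$. Hence
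\begin{equation}\label{eq:kernel}
k(u)=\sum_\lambda n_\lambda+(n-2)n_{\langle x_1\rangle}\ \mbox{ if }j=1,\qquad k(u)\leq\sum_\lambda n_\lambda\ \mbox{ if }j\geq2.
\end{equation}
Some $C_\lambda$ is proper, so $\beta(u,\cdot)$ has rank greater than $3n$ when $u\notin U_1$. When $u\in U_1$, its rank is at most $\dim U_0=3n$, and by Lemma \ref{lem:core}(a) it is zero only if $u=0$. Thus $\beta$ is full. All of this applies to $\beta'$ too, so $g$ preserves $U_1$ and $W_1$.

We now multiply $g$ repeatedly by elements of $A_0\Gamma$, changing $\beta'$ accordingly, until $g$ becomes trivial.

\smallskip\noindent\emph{Step 1: the action on $U/U_1=X\otimes E$.} By \eqref{eq:kernel}, the map $g$ preserves the set of pure tensors, so it is a tensor product by the following standard argument. A subspace consisting of pure tensors lies in some $x\otimes E$ or some $X\otimes e$, and $n>3$. So for a basis $e_i$ of $E$, we have $(x\otimes e_i)g=xg_i\otimes e_i'$, with $g_i\in\GL(X)$ and a basis $e_i'$ of $E$. As $x\otimes(e_1+e_i)$ has pure image for all $x$, the $g_i$ are proportional. Thus $g$ acts as $g_X\otimes g_E$.

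By \eqref{eq:kernel} again, $n_{\lambda g_X}=n_\lambda$ for every line $\lambda$. By Lemma \ref{lem:generic}(3), we may therefore assume that $g$ is trivial on $U/U_1$.

\smallskip\noindent\emph{Step 2: the form $\beta'$.} We now have $\beta(u,u')g\equiv\beta'(u,u')$ modulo $W_1$. So every element of $\bigwedge^2X$ killed by $\beta$ is killed by $\beta'$, and Lemma \ref{lem:generic}(2) shows that $\beta'$ is a multiple of $\beta$. The subgroup $\F^\times\leq\Gamma$ acts trivially on $U$ and by scalars on $M$, so we may assume that $\beta'=\beta$.

\smallskip\noindent\emph{Step 3: the action on $U_1$.} For $f\in E_\lambda$, we have $\beta(x\otimes e,\overline x\otimes f)=0$. Since $\beta(U_1,U_1)=0$, applying $g$ gives $\beta(x\otimes e,(\overline x\otimes f)g)=0$. Expand $(\overline x\otimes f)g$ in bases of the spaces $E_\kappa$. Each coefficient is a linear map $a:X\to X_\kappa$ with $\beta(x,xa)=0$, so it is a multiple of the projection by Lemma \ref{lem:core}(b). It vanishes on $\lambda$, so it is zero unless $\kappa=\lambda$. Thus $g$ acts on $U_1$ as an element of $\prod_\lambda\GL(E_\lambda)$, and we may assume that $g$ is trivial on $U_1$.

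\smallskip\noindent\emph{Step 4: the remaining shear.} Write $ug=u+uh$ for $u\in U_0$, where $h:U_0\to U_1$. Applying $g$ to $\beta(x\otimes e,x\otimes e')=0$ gives
\[\beta(x\otimes e,(x\otimes e')h)=\beta(x\otimes e',(x\otimes e)h).\]
The two sides lie in $\bigoplus_\lambda Y_\lambda\otimes e\otimes E_\lambda$ and $\bigoplus_\lambda Y_\lambda\otimes e'\otimes E_\lambda$. So both vanish when $e,e'$ are independent. As in Step 3, Lemma \ref{lem:core}(b) gives $(x\otimes e)h=\sum_\lambda\overline x\otimes e\phi_\lambda$ with $\phi_\lambda\in\Hom(E,E_\lambda)$. After multiplying by an element of $\Uc$, the map $g$ is trivial on $U$. It is then trivial on $W$, because $\beta$ is full.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}]
The form $\mu^-=\mu(1-\tau)$ lies in $M_0$, so it is full, and (a) holds. Let $\mu'\in M$. If $\mu^g-\mu'$ is null, then $(\mu^-)^g=(\mu')^-$. So $g=at$ with $a\in A_0$ and $t\in\Gamma$ by Lemma \ref{lem:rigid}, and $\mu^g=\mu t$. With \eqref{eq:iso}, this proves (c). It also shows that the group $A$ of Proposition \ref{prop:forms} is $A_0\Gamma_\mu$. By Lemma \ref{lem:invariants}, part (b) will follow once we know that every equivariant homomorphism $\delta:U\to A$ is trivial.

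As an $L$-module, $U$ is a sum of copies of $E$ and of the $E_\lambda$. So $U=[U,L]$, and $\delta(U)\leq[A,L]\leq A_0$. Now $\delta(U)$ is a normal $p$-subgroup, and $L$ has no non-trivial one, so $\delta(U)\leq\Uc$. But $\Uc$ is the sum of the irreducible $L$-modules $\Hom(E,E_\lambda)$, none of which occurs in $U$. Hence $\delta$ is trivial.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first record an elementary fact. Let $z\in H$ be an involution such that $D=[H,z]$ is abelian of odd order. The generators $zz^h$ of $D$ are inverted by $z$, so $z$ inverts $D$. Hence $C_D(z)=1$, and $zD$ is a single $D$-conjugacy class. It contains every conjugate of $z$, so
\begin{equation}\label{eq:split}
H=D\rtimes C_H(z).
\end{equation}

\subsection{Proof of Theorem \ref{thm:classes}(b) and (c)}

The conditions are necessary by Theorem \ref{thm:inversion} and \eqref{eq:split}. They are sufficient by Proposition \ref{prop:metabelian}, where we take $D=1$ for (c). \qed

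\subsection{Proof of Theorem \ref{thm:classes}(a)}

If $G$ is a non-abelian $2$-group, then $\langle z\rangle[T(G),z]$ is a non-trivial normal $2$-subgroup of $T(G)$ by Theorem \ref{thm:inversion}.

Conversely, suppose that $O_2(H)\neq1$. Choose a non-trivial elementary abelian normal $2$-subgroup $D$ of $H$, and an element $1\neq z\in D$. Regard $D$ as an $\F_2H$-module under conjugation, and write $[d]$ for $d$ when it is so regarded. Put
\[M=(\F_2H\oplus D)/\langle\,td-t-[d]:t\in H,\ d\in D\,\rangle,\]
where $H$ acts on $\F_2H$ by right multiplication. The span of the relations is $H$-invariant. If $t_1,\dots,t_k$ is a transversal of $D$ in $H$, then the linear map fixing $D$ and sending $t_id$ to $t_i+[d]$ kills the relations. So as a vector space
\[M=\F_2t_1\oplus\dots\oplus\F_2t_k\oplus D.\]
Let $b$ be the image of $1\in H$. The elements $bt$ with $t\in H$ are distinct, and $bt+[d]=btd$. Put $M_0=D$, and define $\tau$ by
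\[bt\mapsto bt+[z^t],\qquad[d]\mapsto[d].\]
This respects the relations because $z^{td}=z^t$. It commutes with $H$, and satisfies $\tau^2=1$ and $M(1-\tau)\leq M_0\leq\ker(1+\tau)$. We may thus apply Proposition \ref{prop:special} with $p=2$ and $\Gamma=H$.

We have $b^-=[z]\neq0$, so $G=G_b$ is special. The null forms in $M$ are those in $M_0$, whence $\Gamma_b=D$. Each $bt-b$ is fixed by $D$, because $(bt-b)d=(bt+[d])-(b+[d])$. Since $bH+M_0=bH$, parts (b) and (c) of Proposition \ref{prop:special} give
\[\Hc(G)=\{\rho(G_{bt}):t\in H\}.\]
The linear action of $t\in H$ on $U\times W$ is an isomorphism $G_\mu\to G_{\mu t}$ for every $\mu\in M$. So $H$ permutes $\Hc(G)$ regularly, and $T(G)\simeq H$ by \eqref{eq:regular}. \qed

\subsection{Proof of Theorem \ref{thm:classes}(d)}

Let $p$ be odd, so that the null forms are the symmetric ones. As in \cite[Proposition 3.1]{large}, a symmetric form $d$ defines a permutation
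\begin{equation}\label{eq:quadratic}
(u,w)\mapsto(u,\,w+\tfrac12d(u,u))
\end{equation}
of $U\times W$, which is an isomorphism $G_\mu\to G_{\mu+d}$ for every $\mu$. Together with the linear action, this defines an action on $U\times W$ of the semidirect product of the symmetric forms by $\GL(U)\times\GL(W)$.

Let $G$ be special of exponent $p$. By the Baer correspondence, we may take $G=G_\beta$ with $\beta$ alternating and full. The group $A$ of Proposition \ref{prop:forms} is then the stabilizer of $\beta$, and it contains the central element $(-1,1)$. So an equivariant homomorphism $\delta:U\to A$ satisfies $\delta(u)=\delta(-u)$, and is trivial.

Let $D$ be the space of symmetric forms fixed by $A$, and let $N$ be the normalizer of $A$ in $\GL(U)\times\GL(W)$. By \eqref{eq:iso}, we have $G_\mu\simeq G$ exactly when $\mu=\beta^g+d$ with $d$ symmetric. Such a $\mu$ is fixed by $A$ exactly when $\beta^g$ and $d$ are, that is, when $g\in N$ and $d\in D$. By Proposition \ref{prop:forms}, the group $D\rtimes N$ therefore permutes $\Hc(G)$ transitively, and the stabilizer of $\rho(G)$ is $A$. Hence
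\[T(G)\simeq D\rtimes(N/A),\]
which is a case of the decomposition in \cite[Section 2]{small}. The elements $(1,c)$ with $c\in\F_p^\times$ form a central subgroup of $N$ that meets $A$ trivially and acts on $D$ by scalar multiplication. So the condition is necessary.

Conversely, let $D$ and $Q$ be as in the statement. Let $M_0$ be the $\F_pQ$-module induced from the natural one-dimensional module of $\F_p^\times$. Its canonical generator $b$ has trivial stabilizer in $Q$. Put $M=M_0\oplus D$, let $\tau$ be $-1$ on $M_0$ and $1$ on $D$, and apply Proposition \ref{prop:special} with $\Gamma=Q$. The group $G=G_b$ is special of exponent $p$. The null forms in $M$ are those in $D$, so $\Gamma_b=1$ and
\[\Hc(G)=\{\rho(G_\mu):\mu\in bQ+D\}.\]
With $D$ acting by \eqref{eq:quadratic} and $Q$ acting linearly, $D\rtimes Q$ permutes this set regularly. Hence $T(G)\simeq D\rtimes Q$ by \eqref{eq:regular}. \qed

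\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $O_2(H)\neq1$. Then $H$ occurs as some $T(G)$ by Theorem \ref{thm:classes}(a). An involution $z$ in a minimal normal $2$-subgroup has $[H,z]$ abelian, so both conditions of the theorem hold.

Now suppose that $O_2(H)=1$, so that every nilpotent normal subgroup of $H$ has odd order. If $H\simeq T(G)$, then $G$ is non-abelian, because $T(G)$ is a $2$-group for abelian $G$ by \cite[Theorem 5.3]{abelian}. The inversion map thus gives an involution $z\in H$, and $[H,z]$ is abelian by Theorem \ref{thm:inversion}. Conversely, if $z$ is an involution with $[H,z]$ abelian, then $[H,z]$ has odd order. By \eqref{eq:split} and Proposition \ref{prop:metabelian}, there is a finite group $G$ with $T(G)\simeq H$. \qed

\begin{thebibliography}{BMW22}

\bibitem[BF19]{BF}
R.~D. Blyth and F.~Fumagalli, \emph{On the holomorph of finite semisimple groups}, arXiv:1912.07290.

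\bibitem[BK78]{BK}
R.~M. Bryant and L.~G. Kov\'acs, \emph{Lie representations and groups of prime power order}, J. London Math. Soc. (2) \textbf{17} (1978), 415--421.

\bibitem[BMW22]{BMW}
P.~A. Brooksbank, J.~Maglione, and J.~B. Wilson, \emph{Tensor isomorphism by conjugacy of Lie algebras}, J. Algebra \textbf{604} (2022), 790--807.

\bibitem[Car18]{class2}
A.~Caranti, \emph{Multiple holomorphs of finite $p$-groups of class two}, J. Algebra \textbf{516} (2018), 352--372.

\bibitem[Car26]{small2}
A.~Caranti, \emph{Finite $p$-groups of class two with a small multiple holomorph II}, arXiv:2611.35883.

\bibitem[CDV17]{abelian}
A.~Caranti and F.~Dalla~Volta, \emph{The multiple holomorph of a finitely generated abelian group}, J. Algebra \textbf{481} (2017), 327--347.

\bibitem[CDV18]{perfect}
A.~Caranti and F.~Dalla~Volta, \emph{Groups that have the same holomorph as a finite perfect group}, J. Algebra \textbf{507} (2018), 81--102.

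\bibitem[CT22]{large}
A.~Caranti and C.~Tsang, \emph{Finite $p$-groups of class two with a large multiple holomorph}, arXiv:2205.15205.

\bibitem[CT23]{small}
A.~Caranti and C.~Tsang, \emph{Finite $p$-groups of class two with a small multiple holomorph}, arXiv:2303.10638.

\bibitem[ET24]{ET}
A.~Entin and C.~Tsang, \emph{Normalizer quotients of symmetric groups and inner holomorphs}, arXiv:2408.07133.

\bibitem[HL74]{HL}
H.~Heineken and H.~Liebeck, \emph{The occurrence of finite groups in the automorphism group of nilpotent groups of class $2$}, Arch. Math. (Basel) \textbf{25} (1974), 8--16.

\bibitem[Koh15]{Kohl}
T.~Kohl, \emph{Multiple holomorphs of dihedral and quaternionic groups}, Comm. Algebra \textbf{43} (2015), 4290--4304.

\bibitem[Mil08]{Miller}
G.~A. Miller, \emph{On the multiple holomorphs of a group}, Math. Ann. \textbf{66} (1908), 133--142.

\bibitem[Mil51]{Mills}
W.~H. Mills, \emph{Multiple holomorphs of finitely generated abelian groups}, Trans. Amer. Math. Soc. \textbf{71} (1951), 379--392.

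\bibitem[Tsa19]{coprime}
C.~Tsang, \emph{The multiple holomorph of a semidirect product of groups having coprime exponents}, arXiv:1912.06781.

\bibitem[Tsa21]{centerless}
C.~Tsang, \emph{The multiple holomorph of centerless groups}, arXiv:2107.13690.

\end{thebibliography}

\end{document}
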